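# Sharp bounds for character sums over boxes in totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a totally real field of degree $n\ge2$, and let $\chi$ be a primitive character modulo an ideal of large norm $Q$. Write $M(\chi;X)$ for the largest sum of $\chi$ over the integers of $K$ in a box of volume at most $X$. Assuming GRH, we prove that
$$M(\chi;X)\ll\sqrt Q\,(\log\log Q)\big(\log\log Q+\log^+(X/Q)\big)^{n-1}.$$
If $\chi$ has fixed odd order $g$, the first factor $\log\log Q$ can be replaced by $(\log\log Q)^{1-\delta_g+\varepsilon}$, where $\delta_g:=1-\frac g\pi\sin(\pi/g)$. We show unconditionally that for $X\ge Q\log Q$ the first bound is optimal up to a constant, and the second up to the value of $\varepsilon$.

## 1. Introduction

Let $K$ be a totally real field of degree $n\ge2$, embedded in $\mathbb R^n$, with ring of integers $\mathcal O$. Given a primitive character $\chi$ of $(\mathcal O/\mathfrak q)^\times$, extended by zero, put $Q:=\mathrm N\mathfrak q$ and
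$$M(\chi;X):=\sup_B\Big|\sum_{\nu\in\mathcal O\cap B}\chi(\nu)\Big|\qquad(X\ge1).$$
Here $B$ runs over the boxes (products of $n$ bounded intervals) of volume at most $X$.

Over $\mathbb Q$, the maximal size of such sums is known under the Generalised Riemann Hypothesis (GRH). Montgomery and Vaughan [MV] used GRH to replace the Pólya–Vinogradov bound $\sqrt Q\log Q$ by $\sqrt Q\log\log Q$, which matches examples of Paley [P]. Granville and Soundararajan [GS] discovered that characters of fixed odd order $g$ have smaller sums. Goldmakher [G] obtained the bound $\sqrt Q(\log\log Q)^{1-\delta_g+o(1)}$ for them on GRH, and Goldmakher and Lamzouri [GL] proved unconditionally that this size is attained. For finer results see [LM] and [DW].

In number fields, Landau [L] treated sums over ideals of bounded norm. Sums over boxes were studied by Hinz [H], Söhne [So] and Rausch [R]. To our knowledge, the strongest bounds available for totally real $K$ have the shape
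$$M(\chi;X)\ll\sqrt Q\,(\log QX)^n,\tag{1.1}$$
and the true dependence on $Q$ has not been determined, even on GRH. Some dependence on $X$ is forced by the units, as in the lattice point problem for boxes [Sk]. That phenomenon is not new, and our concern is uniformity in $Q$.

In this paper we determine the maximal order of $M(\chi;X)$ for $X\ge Q\log Q$, conditionally on GRH. By GRH we mean the Riemann Hypothesis for the $L$-functions of all unitary Hecke characters of $K$. Throughout, $Q$ is large, implied constants may depend on $K$, $g$ and $\varepsilon$, and
$$\mathcal L:=\log\log Q,\qquad\lambda:=\max\{0,\log(X/Q)\}.$$

**Theorem 1.1.** *Assume GRH. For every primitive $\chi$ modulo $\mathfrak q$ and every $X\ge1$,*
$$M(\chi;X)\ll\sqrt Q\,\mathcal L\,(\mathcal L+\lambda)^{n-1}.$$

For $X\le Q(\log Q)^{O(1)}$, this replaces $(\log Q)^n$ in (1.1) by $(\log\log Q)^n$.

**Theorem 1.2.** *Assume GRH. Fix an odd integer $g\ge3$ and $\varepsilon>0$. If $\chi$ is primitive of order $g$, then for every $X\ge1$,*
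$$M(\chi;X)\ll\sqrt Q\,\mathcal L^{1-\delta_g+\varepsilon}(\mathcal L+\lambda)^{n-1}.$$

**Theorem 1.3.** *Fix $g\ge2$ and $\varepsilon>0$. There are primitive characters $\chi$ of order $g$, with $Q$ arbitrarily large, such that for all $X\ge3Q$,*
$$M(\chi;X)\gg\sqrt Q\,\lambda^{n-1}\times\begin{cases}\mathcal L&\text{if $g$ is even,}\\ \mathcal L^{1-\delta_g-\varepsilon}&\text{if $g$ is odd.}\end{cases}$$

Theorem 1.3 is unconditional. It matches the upper bounds once $X\ge Q(\log Q)^a$, for any fixed $a>0$. We do not prove sharpness for smaller $X$.

### 1.1. Proof Ideas

After Poisson summation we divide frequency space into dyadic cells. Each cell carries an exponential sum whose coefficients are values of a Hecke character. Because of the units, many cells belong to each dyadic range of norms. As in [MV] and [GS], GRH lets us discard the ideals having a prime factor of norm above a power of $\log Q$. In effect, about $\mathcal L$ ranges of norms remain, each with about $(\mathcal L+\lambda)^{n-1}$ cells. This gives Theorem 1.1.

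For Theorem 1.2 we sum along chains of cells that are dilates of one another, following the division into major and minor arcs of [GS] and [G]. Over $\mathbb Q$, the saving comes from the relation $\chi(-1)=1$. When $n$ is even, the Fourier kernel is invariant under $\mu\mapsto-\mu$, so that relation alone gives nothing. We use instead that the kernel is odd in each coordinate separately. The Hecke characters that contribute are therefore odd at every real place, as are their odd powers.

For Theorem 1.3 we average over the unit torus, as Hecke did. This produces a polynomial in $\log X$ whose leading coefficient is a combination of $L$-values at $s=1$. We make one of these values large by prescribing a Dirichlet character at small primes, in the manner of [GL] and [LM].

## 2. Decomposing the sum over a box

Vectors are multiplied and divided coordinatewise. We write $u\cdot v:=\sum u_jv_j$, $|u|:=\max|u_j|$, $\mathrm Nu:=|u_1\cdots u_n|$ and $e(t):=e^{2\pi it}$. Let $U$, $\mathfrak d$ and $\Delta$ be the unit group, different and discriminant of $K$. The letter $\mathfrak p$ denotes a prime ideal.

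The characters of $H:=(\mathbb R^\times)^n$ are
$$\omega(u)=\prod_j\operatorname{sgn}(u_j)^{\sigma_j}|u_j|^{it_j},\qquad\sigma_j\in\{0,1\},\ t_j\in\mathbb R.$$
We put $|\omega|:=|t|$, and call $\omega$ *totally odd* if every $\sigma_j=1$.

Let $\xi$ be a character of $(\mathcal O/\mathfrak r)^\times$. A Hecke character $\Xi$ modulo $\mathfrak r$ has *type* $(\xi,\omega)$ if $\Xi((\alpha))=\xi(\alpha)\omega(\alpha)$ for all $\alpha$ coprime to $\mathfrak r$. Such characters exist exactly when $\xi\omega$ is trivial on $U$, and then they differ by characters of the class group. They are taken to vanish on ideals not coprime to $\mathfrak r$. For these facts, and for Gauss sums and functional equations, see [N, Ch. VII].

By Dirichlet's unit theorem we can choose $\omega_0$ with $|\omega_0|\ll1$ and $\omega_0=\chi$ on $U$. Fix a Hecke character $\Psi$ of type $(\bar\chi,\omega_0)$, and set $\mathfrak a:=(\mathfrak{qd})^{-1}$.

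Fix a smooth even function $\eta\ge0$, supported in $1/2\le|t|\le2$, with $\sum_{k\in\mathbb Z}\eta(2^{-k}t)=1$ for $t\ne0$. Let $\mathcal W$ consist of the $2^n$ functions $\prod_j\eta(u_j)u_j^{-e_j}$ with $e_j\in\{0,1\}$. Let $w_*$ be the one with every $e_j=1$.

For $\ell\in\mathbb R_{>0}^n$, $\theta\in\mathbb R^n$, $w\in\mathcal W$ and a function $f$ on integral ideals, define
$$Z=Z(\ell):=\frac{\mathrm N\ell}{\mathrm N\mathfrak a},\qquad C_f(\ell,\theta;w):=\frac1Z\sum_{0\ne\mu\in\mathfrak a}f(\mu\mathfrak a^{-1})\,\bar\omega_0(\mu)\,w(\mu/\ell)\,e(\mu\cdot\theta).$$
This vanishes unless $Z\ge2^{-n}$. Let $C^*(Z)$ be the supremum of $|C_\Psi(\ell,\theta;w)|$ over all $\theta$, $w$, and all $\ell$ with the given $Z$. Sums over $Z$ always run over the numbers $2^i/\mathrm N\mathfrak a\ge2^{-n}$ with $i\in\mathbb Z$.

**Proposition 2.1.** *Let $B$ be a box with sides $x_j>0$ and volume at most $X$. Let $\mathcal K$ be the set of $k\in\mathbb Z^n$ such that $1\le2^{k_j}x_j<2X$ for all $j$, and $Z(2^k)\le Q^{3/4}$. Then*
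$$\frac1{\sqrt Q}\sum_{\nu\in B}\chi(\nu)\ll\sup_\theta\Big|\sum_{k\in\mathcal K}C_\Psi(2^k,\theta;w_*)\Big|+\sum_{Z\le Q^{3/4}}(1+\lambda+|\log Z|)^{n-2}C^*(Z)+(1+\lambda)^{n-1}.$$
*Moreover, each value of $Z$ arises from $O((1+\lambda+|\log Z|)^{n-1})$ elements of $\mathcal K$.*

### 2.1. Counting lattice points

**Lemma 2.2.** *Let $\mathfrak b$ be a fractional ideal and $\ell\in\mathbb R_{>0}^n$.*

1. *A box of volume $V$ contains $O(1+V/\mathrm N\mathfrak b)$ points of $\mathfrak b$. If it contains $0$, then it contains $O(V/\mathrm N\mathfrak b)$ non-zero points.*
2. *There is $\beta\in K^\times$ such that $\beta^{-1}\mathfrak b$ lies in a fixed finite set of ideals, and $\ell_j/|\beta_j|\asymp(\mathrm N\ell/\mathrm N\mathfrak b)^{1/n}$ for all $j$.*
3. *A principal ideal has $O(1)$ generators $\mu$ with $|\mu_j|\asymp\ell_j$ for all $j$.*

*Proof.* Non-zero elements of $\mathfrak b$ have norm at least $\mathrm N\mathfrak b$. A box of smaller volume therefore contains at most one point of $\mathfrak b$, and (1) follows by subdivision. Parts (2) and (3) follow from the finiteness of the class number and the unit theorem. $\square$

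In particular, $C_f\ll1$ whenever $|f|\le1$. Inserting this trivial bound in Proposition 2.1 recovers (1.1). A box with a side of length zero contains at most one point of $\mathcal O$, so we may ignore such boxes.

We call $\prod_j(1+|u_j-c_j|/z_j)^{-2}$ a *bump of volume* $z_1\cdots z_n$. By part (1), the sum over $\mathcal O$ of a bump of volume $V$ is $O(1+V)$.

### 2.2. Separating the cells

*Proof of Proposition 2.1.* Let $I_j$ be the indicator function of the $j$th side of $B$, and let $a_j<b_j$ be its endpoints. Put $\eta_0(t):=1-\sum_{k\ge1}\eta(2^{-k}t)$. Define $I_{j,k}$ and $I_{j,\le k}$ by multiplying the Fourier transform of $I_j$ by $\eta(2^{-k}t)$ and $\eta_0(2^{-k}t)$, respectively. The corresponding kernels are dilates of Schwartz functions with integrals $0$ and $1$. Hence, with $E_{j,k}(u):=\sum_{c\in\{a_j,b_j\}}(1+2^k|u-c|)^{-2}$,
$$I_j-I_{j,\le k}\ll E_{j,k},\qquad I_{j,k}\ll\min(1,2^kx_j)\,E_{j,k}.\tag{2.1}$$

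Choose integers $R_j$ with $X\le2^{R_j}x_j<2X$. By (2.1), the difference between $1_B$ and $\prod_jI_{j,\le R_j}(u_j)$ is bounded by a constant times a sum of $2n$ bumps of volume at most $1$. Replacing one function by the other therefore changes the character sum by $O(1)$.

For $0\ne\mu\in\mathfrak a$, the Gauss sum $G(\mu):=\sum_{\alpha\bmod\mathfrak q}\chi(\alpha)e(\alpha\cdot\mu)$ vanishes unless $\mu\mathfrak a^{-1}$ is coprime to $\mathfrak q$. In the coprime case it has modulus $\sqrt Q$, and it is multiplied by $\bar\chi(\beta)$ when $\mu$ is replaced by $\beta\mu$. Thus $G(\mu)=\tau\Psi(\mu\mathfrak a^{-1})\bar\omega_0(\mu)$ for a constant $\tau$ with $|\tau|=\sqrt Q$. For Schwartz functions $F$, Poisson summation gives
$$\sum_{\nu\in\mathcal O}\chi(\nu)F(\nu)=\frac{\tau}{Q\sqrt\Delta}\sum_{0\ne\mu\in\mathfrak a}\Psi(\mu\mathfrak a^{-1})\bar\omega_0(\mu)\widehat F(\mu).\tag{2.2}$$
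Every coordinate of a non-zero $\mu$ is non-zero. So the smoothed character sum is the sum of
$$S_k:=\sum_\nu\chi(\nu)\prod_jI_{j,k_j}(\nu_j)$$
over all $k$ with $k_j\le R_j$. Only finitely many $S_k$ are non-zero. We divide the $k$ into three classes.

*Cells with $Z>Q^{3/4}$.* Fix $k_1,\dots,k_{n-1}$, and let $k'$ be the largest value of $k_n$ for which $Z\le Q^{3/4}$. The sum of $I_{n,k_n}$ over $k'<k_n\le R_n$ telescopes, and is $O(E_{n,k'})$. The resulting function of $\nu$ is therefore bounded by $O(\prod_{j<n}\min(1,2^{k_j}x_j))$ times a sum of $2^n$ bumps of volume $O(Q^{1/4})$. Summing over $k_1,\dots,k_{n-1}$, we find that this class contributes
$$\ll Q^{1/4}(\log2X)^{n-1}\ll\sqrt Q\,(1+\lambda)^{n-1}.$$

*Cells in $\mathcal K$.* We have $\widehat I_j(t)=(e(-a_jt)-e(-b_jt))/(2\pi it)$. So (2.2) gives
$$S_k=\tau\sqrt\Delta\,(2\pi i)^{-n}\sum_v\pm C_\Psi(2^k,-v;w_*),$$
where $v$ runs over the vertices of $B$ and the signs do not depend on $k$.

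*The remaining cells.* Here $2^{k_j}x_j<1$ for some $j$. For each such $j$ we use instead $\widehat I_j(t)=\int_{a_j}^{b_j}e(-ct)\,dc$. This yields
$$S_k\ll\sqrt Q\,C^*(Z)\prod_j\min(1,2^{k_j}x_j).$$

It remains to count cells with a given $Z$. Put $m_j:=\log(2^{k_j}x_j)$. Then $s:=\sum_jm_j$ is fixed, and $s\le\lambda+\log Z$. Write $s^+:=\max(s,0)$. There are $O((1+s^+)^{n-1})$ choices of $k$ with every $m_j\ge0$, which proves the last assertion.

Suppose instead that some $m_j$ are negative, with sum $-t$. These can be chosen in $O((1+t)^{n-1})$ ways for each $t$, and the others in $O((1+s^++t)^{n-2})$ ways. Each choice has weight $e^{-t}$, so the total weight is $O((1+s^+)^{n-2})$. $\square$

## 3. Relating the upper bound for $M(\chi;X)$ to smooth ideals

Set $c_0:=1/(4n+4)$ and $y:=(\log Q)^{(n+2)/c_0}$, so that $\log y\asymp\mathcal L$. An ideal is *$y$-smooth* if all its prime factors have norm at most $y$. In Sections 3 and 4, $f$ denotes the completely multiplicative function that equals $\Psi$ on $y$-smooth ideals and vanishes elsewhere.

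**Proposition 3.1.** *Assume GRH. If $Z(\ell)\le Q^{3/4}$, then uniformly in $\theta$ and $w\in\mathcal W$,*
$$C_\Psi(\ell,\theta;w)=C_f(\ell,\theta;w)+O((\log Q)^{-n}).$$

*Proof of Theorem 1.1 assuming Proposition 3.1.* Let $\sigma(Z)$ be the sum of $1/\mathrm N\mathfrak n$ over the $y$-smooth $\mathfrak n$ with $2^{-n}Z\le\mathrm N\mathfrak n\le2^nZ$. By Lemma 2.2(3), $C_f\ll\sigma(Z)$. Mertens' theorem for $K$ gives
$$\sum_Z\sigma(Z)Z^{1/\log y}\ll\prod_{\mathrm N\mathfrak p\le y}\big(1-\mathrm N\mathfrak p^{-1+1/\log y}\big)^{-1}\ll\mathcal L.$$
Also $(1+\lambda+|\log Z|)^j\ll(\mathcal L+\lambda)^jZ^{1/(2\log y)}$ for $0\le j<n$. Hence, for any $Z_0\ge2^{-n}$,
$$\sum_{Z\ge Z_0}(1+\lambda+|\log Z|)^j\sigma(Z)\ll\mathcal L(\mathcal L+\lambda)^jZ_0^{-1/(2\log y)}.\tag{3.1}$$

Insert Proposition 3.1 in Proposition 2.1. The error terms contribute $O((1+\lambda)^{n-1})$. Using (3.1) with $j=n-2$, we obtain
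$$\frac1{\sqrt Q}\sum_{\nu\in B}\chi(\nu)\ll\sup_\theta\Big|\sum_{k\in\mathcal K}C_f(2^k,\theta;w_*)\Big|+(\mathcal L+\lambda)^{n-1}.\tag{3.2}$$
The theorem now follows from (3.1) with $j=n-1$. $\square$

### 3.1. Expanding in Hecke characters

For $W\in C_c^\infty(H)$, put $\widetilde W(\omega):=\int_HW(u)\bar\omega(u)\,du/\mathrm Nu$. For a character $\xi$ modulo $\mathfrak r$, let $\Omega_\xi$ be the set of $\omega$ such that $\xi\omega$ is trivial on $U$.

The set $\Omega_\xi$ is a coset of the annihilator of $U$. In the $t$-coordinates it is a union of lines parallel to $(1,\dots,1)$, and we give it length measure $d\omega$. For $Y\ge1$, its part with $|\omega|\le Y$ is covered by $O(Y^n)$ unit segments, uniformly in $\xi$.

**Lemma 3.2.** *Let $\mathfrak b$ be a fractional ideal and $\mathfrak r$ an integral ideal. Let $h$ be a function on $\mathfrak b/\mathfrak{rb}$ with $|h|\le1$. Let $a$ be a summable function supported on the integral ideals coprime to $\mathfrak r$. Then there are numbers $c_\xi$ with $\sum_{\xi\bmod\mathfrak r}|c_\xi|^2\le1$ such that*
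$$\sum_{0\ne\mu\in\mathfrak b}a(\mu\mathfrak b^{-1})h(\mu)W(\mu)\ll\sum_\xi|c_\xi|\int_{\Omega_\xi}|\widetilde W(\omega)|\max_{\Xi\text{ of type }(\xi,\omega)}\Big|\sum_{\mathfrak n}a(\mathfrak n)\Xi(\mathfrak n)\Big|\,d\omega.$$
*If $W$ is supported where $\ell_j/2\le|u_j|\le2\ell_j$ for all $j$, then $\int_{\Omega_\xi}|\widetilde W|^2d\omega\ll\|W\|_\infty^2$.*

*Proof.* Choose $\mu_0\in\mathfrak b$ with $\mu_0\mathfrak b^{-1}$ coprime to $\mathfrak r$. For the $\mu$ that contribute, $h(\mu)$ depends only on the class of $\mu/\mu_0$ in $(\mathcal O/\mathfrak r)^\times$. So $h(\mu)=\sum_\xi c_\xi\,\xi(\mu/\mu_0)$, and Parseval's identity gives the bound on the $c_\xi$.

Poisson summation for the discrete subgroup $U\subset H$ gives
$$\sum_{\epsilon\in U}\xi(\epsilon)W(\epsilon u)=c_K\int_{\Omega_\xi}\widetilde W(\omega)\omega(u)\,d\omega,\tag{3.3}$$
with $c_K>0$ depending only on $K$. We use this to sum over the generators $\mu$ of each principal ideal $\mathfrak{nb}$.

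The average of $\Xi(\mathfrak n)\bar\Xi(\mu_0\mathfrak b^{-1})$ over all $\Xi$ of type $(\xi,\omega)$ equals $\xi(\mu/\mu_0)\omega(\mu/\mu_0)$ if $\mathfrak{nb}=(\mu)$. It vanishes if $\mathfrak{nb}$ is not principal. This proves the first claim.

Under the support condition, the left side of (3.3) has $O(1)$ non-zero terms. The second claim then follows from Plancherel's theorem on $H/U$. $\square$

Call $\Xi$ a *norm twist* if it agrees with $\mathfrak n\mapsto\mathrm N\mathfrak n^{it}$, for some real $t$, on the ideals coprime to its modulus. A norm twist has trivial $\xi$, and all $\sigma_j=0$. For every other $\Xi$, GRH implies the standard estimate (see [IK, §§5.7, 5.10])
$$\sum_{\mathrm N\mathfrak p\le x}\Xi(\mathfrak p)\ll\sqrt x\,\log^2\big(x\,\mathrm N\mathfrak r\,(2+|\omega|)\big)\qquad(x\ge2).\tag{3.4}$$

### 3.2. Removing the large prime factors

**Lemma 3.3.** *Assume GRH. Let $\mathfrak b$ be a fractional ideal, and suppose that $P:=\mathrm N\ell/\mathrm N\mathfrak b$ satisfies $1\le P\le Q^{3/4}$. Then, uniformly in $z$, $\theta$ and $w\in\mathcal W$,*
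$$\sum_{\substack{\mu\in\mathfrak b,\ \mu\mathfrak b^{-1}=\mathfrak p\\ \mathrm N\mathfrak p>z}}\Psi(\mathfrak p)\bar\omega_0(\mu)w(\mu/\ell)e(\mu\cdot\theta)\ll P^{1-c_0}(\log Q)^2.$$

*Proof.* Substitute $\mu=\beta\mu'$, with $\beta$ from Lemma 2.2(2). We may then assume that $\mathfrak b$ lies in a fixed finite set, and that $\ell_j\asymp T:=P^{1/n}$.

By Dirichlet's approximation theorem, there are an integer $1\le r\le T^{n/(n+1)}$ and a vector $b$ in the lattice dual to $\mathfrak b$ such that $|r\theta-b|\ll T^{-1/(n+1)}$. Put $Y:=T^{n/(n+1)}/r\ge1$. The primes dividing $r$ contribute $O(\log Q)$.

To the remaining terms we apply Lemma 3.2, with
$$\mathfrak r=(r),\qquad h(\mu)=e(\mu\cdot b/r),\qquad W(u)=\bar\omega_0(u)w(u/\ell)e\big(u\cdot(\theta-b/r)\big).$$
We take $a$ to be $\Psi$ restricted to the primes $\mathfrak p\nmid r$ with $z<\mathrm N\mathfrak p\le2^nP$.

Since $T|\theta-b/r|\ll Y$, integration by parts gives $\widetilde W(\omega)\ll_A(Y/|\omega|)^A$ for $|\omega|\ge Y$. The range $|\omega|>YP^{2c_0/n}$ is therefore negligible. On the complementary range, Cauchy–Schwarz and the second part of Lemma 3.2 give $\int|\widetilde W|\,d\omega\ll Y^{n/2}P^{c_0}$. Also $\sum|c_\xi|\le r^{n/2}$.

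As $r^n<Q$ and $\chi$ is primitive, $\bar\chi\xi$ is non-trivial. So $\Psi\Xi$ is not a norm twist, and (3.4) applies. The sum is therefore
$$\ll(rY)^{n/2}P^{1/2+c_0}(\log Q)^2=P^{1-\frac1{2n+2}+c_0}(\log Q)^2=P^{1-c_0}(\log Q)^2.\qquad\square$$

*Proof of Proposition 3.1.* Consider the $\mu$ for which $\mathfrak n=\mu\mathfrak a^{-1}$ is not $y$-smooth. Those for which $\mathfrak n$ is divisible by some $\mathfrak{pp}'$ with $\mathrm N\mathfrak p=\mathrm N\mathfrak p'>y$ number $O(Z/y)$, by Lemma 2.2(1). Here $\mathfrak p=\mathfrak p'$ is allowed.

Every other such $\mathfrak n$ is uniquely of the form $\mathfrak{pm}$, where $\mathrm N\mathfrak p$ exceeds $y$ and exceeds the norm of each prime factor of $\mathfrak m$. Fix $\mathfrak m$, and apply Lemma 3.3 with $\mathfrak b=\mathfrak{am}$. Up to a further error $O(Z/y)$, the terms in question total
$$\ll(\log Q)^2\sum_{\mathrm N\mathfrak m\ll Z/y}(Z/\mathrm N\mathfrak m)^{1-c_0}\ll Zy^{-c_0}(\log Q)^2=Z(\log Q)^{-n}.\qquad\square$$

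## 4. The saving for characters of odd order

In this section we assume GRH, and suppose that $\chi$ has fixed odd order $g\ge3$. We take $\varepsilon>0$ small, and note that $1-\delta_g\ge3\sqrt3/(2\pi)>4/5$.

**Proposition 4.1.** *Let $\ell\in\mathbb R_{>0}^n$ and $\theta\in\mathbb R^n$. Let $I$ be a finite interval of integers such that $Z(2^i\ell)\le\exp(\mathcal L^{1+\varepsilon})$ for all $i\in I$. Then*
$$\sum_{i\in I}C_f(2^i\ell,\theta;w_*)\ll\mathcal L^{1-\delta_g+2\varepsilon}.$$

*Proof of Theorem 1.2 assuming Proposition 4.1.* By (3.1), the cells in (3.2) with $Z>\exp(\mathcal L^{1+\varepsilon})$ contribute $O((\mathcal L+\lambda)^{n-1})$.

Group the other cells into chains $k+\mathbb Z(1,\dots,1)$. In each chain they form an interval. At the first point of this interval, the numbers $\log(2^{k_j}x_j)$ are non-negative, their minimum is below $\log2$, and their sum is at most $\lambda+\mathcal L^{1+\varepsilon}$. Hence there are $O((\lambda+\mathcal L^{1+\varepsilon})^{n-1})$ chains. Apply Proposition 4.1 to each of them, and rename $\varepsilon$. $\square$

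To prove the proposition, we substitute $\mu=\beta\mu'$ as in Lemma 2.2(2), and shift the index $i$. This multiplies every term by the same number of modulus one. So we may assume that $\mathfrak a$ lies in a fixed finite set and that $\ell_j\asymp1$. Write
$$T:=2^i,\qquad R:=\mathcal L^{3/5},\qquad P_0:=\exp(\mathcal L^{1/5}),$$
so that $Z\asymp T^n$. The scales $T\le P_0^4$ contribute $O(\mathcal L^{1/5})$, and we discard them.

Let $\mathfrak a^*:=(\mathfrak{ad})^{-1}$ be the lattice dual to $\mathfrak a$. The *denominator* of $\gamma\in K$ is the ideal $\mathfrak r:=\{\alpha\in\mathcal O:\alpha\gamma\in\mathfrak a^*\}$. We call a scale $T$ *major* if some $\gamma\in K$ satisfies
$$\mathrm N\mathfrak r\le C_1R,\qquad|\theta-\gamma|\le\mathcal L^2/T,\tag{4.1}$$
where $C_1$ is a large constant depending on $K$. The other scales are *minor*.

### 4.1. The minor scales

**Lemma 4.2.** *If $T>P_0^4$ is minor, then $C_f(T\ell,\theta;w_*)\ll\mathcal L^{-1/5}\log\mathcal L$.*

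*Proof.* Let $\mathcal P$ be the set of primes with $\mathcal L<\mathrm N\mathfrak p\le P_0$, and let $v(\mathfrak m)$ count the distinct prime factors of $\mathfrak m$ in $\mathcal P$. By the upper bound sieve and Lemma 2.2(3), the number of $\mu$ in the cell with $v(\mu\mathfrak a^{-1})=0$ is
$$\ll Z\prod_{\mathfrak p\in\mathcal P}(1-1/\mathrm N\mathfrak p)\ll Z\mathcal L^{-1/5}\log\mathcal L.$$
There are $O(Z/\mathcal L)$ elements for which $\mu\mathfrak a^{-1}$ is divisible by the square of a prime in $\mathcal P$. For all other $\mathfrak n=\mu\mathfrak a^{-1}$ we have Ramaré's identity (see [MR]):
$$f(\mathfrak n)=\sum_{\mathfrak{pm}=\mathfrak n,\ \mathfrak p\in\mathcal P}\frac{f(\mathfrak p)f(\mathfrak m)}{1+v(\mathfrak m)}.$$
The right side has modulus at most $1$ for every $\mathfrak n$, so we may use it for all $\mu$, with an acceptable error.

Split the primes by ideal class and into dyadic ranges $P<\mathrm N\mathfrak p\le2P$. In one such set, write $\mathfrak p=\pi\mathfrak c^{-1}$. Here $\mathfrak c$ is taken from a fixed finite set of integral ideals, and one element $\pi\in\mathfrak c$ with $|\pi_j|\asymp P^{1/n}$ is chosen for each $\mathfrak p$. Then $\mu=\pi m$ with $m\in\mathfrak{ac}^{-1}$ and $|m|\ll M:=T/P^{1/n}$. We must bound
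$$\mathcal B:=\sum_\pi\sum_ma_\pi b_m\,w_*\big(\pi m/(T\ell)\big)\,e(\pi m\cdot\theta),\qquad|a_\pi|,|b_m|\le1.$$

Apply Cauchy–Schwarz in $m$, followed by Poisson summation. With $\|\cdot\|$ denoting the distance to the lattice $\mathfrak{ca}^*$, we get
$$|\mathcal B|^2\ll M^{2n}\sum_{\pi,\pi'}\big(1+M\|(\pi-\pi')\theta\|\big)^{-2}.\tag{4.2}$$
Let $\mathcal A$ be the set of non-zero differences $\alpha=\pi-\pi'$ with $\|\alpha\theta\|\le\mathcal L/M$. We claim that $|\mathcal A|\le P/R$.

Suppose not. For $\alpha\in\mathcal A$, write $\alpha\theta=\rho_\alpha+O(\mathcal L/M)$ with $\rho_\alpha\in\mathfrak{ca}^*$. Then $\alpha'\rho_\alpha-\alpha\rho_{\alpha'}$ lies in the fixed lattice $\mathfrak c^2\mathfrak a^*$, and has size $O(P_0^2\mathcal L/T)=o(1)$. It must vanish, so $\gamma:=\rho_\alpha/\alpha$ does not depend on $\alpha$.

The denominator $\mathfrak r$ of $\gamma$ contains $\mathcal A$. By Lemma 2.2(1), $P/R<|\mathcal A|\ll P/\mathrm N\mathfrak r$, and so $\mathrm N\mathfrak r\ll R$.

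By the same lemma, only $O(cP/R)$ of the $\alpha$ have a coordinate of modulus below $cP^{1/n}/R$. Taking $c$ small, we find $\alpha\in\mathcal A$ with no such coordinate. Dividing by this $\alpha$ gives $|\theta-\gamma|\ll\mathcal LR/T$. Thus $T$ is major, which is a contradiction.

There are $O(P/\log P)$ choices of $\pi$, and $P\gg\mathcal L$. So (4.2) and the claim give $\mathcal B\ll Z(R\log P)^{-1/2}$. Summing over dyadic $P\le P_0$ gives $O(ZR^{-1/2}(\log P_0)^{1/2})=O(Z\mathcal L^{-1/5})$. $\square$

### 4.2. The major scales

**Lemma 4.3.** *Let $\Xi$ be a Hecke character modulo $\mathfrak r$ of type $(\xi,\omega)$, where $\mathrm N\mathfrak r,|\omega|\le\mathcal L^2$. Then*
$$\operatorname{Re}\sum_{\mathrm N\mathfrak p\le y}\frac{\Xi(\mathfrak p)}{\mathrm N\mathfrak p}\ge-O(\log\log\mathcal L).$$
*Unless $\Xi$ is a norm twist, the sum itself is $O(\log\log\mathcal L)$.*

*Proof.* The primes of norm at most $\mathcal L^{10}$ contribute $O(\log\log\mathcal L)$. If $\Xi$ is not a norm twist, the rest contribute $O(1)$, by (3.4).

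For a norm twist, the prime ideal theorem on GRH shows that the real part of the remaining sum is $\int_{10\log\mathcal L}^{\log y}\cos(tv)\,dv/v+O(1)$. This integral is bounded below by an absolute constant. $\square$

Now let $\mathrm N\mathfrak r\le C_1R$. For a Hecke character $\Xi$ modulo $\mathfrak r$, put
$$F(\Xi):=\sum_{\mathfrak n}\frac{f(\mathfrak n)\Xi(\mathfrak n)}{\mathrm N\mathfrak n},\qquad\text{so that}\qquad|F(\Xi)|\asymp\exp\Big(\operatorname{Re}\sum_{\mathrm N\mathfrak p\le y}\frac{\Psi\Xi(\mathfrak p)}{\mathrm N\mathfrak p}\Big)\ll\mathcal L.$$
Let $E(\xi)$ be the supremum of $|F(\Xi)|$ over all $\Xi$ of type $(\xi,\omega)$ such that $|\omega|\le\mathcal L$ and $\omega_0\omega$ is totally odd. Set $E(\xi)=0$ if there are none.

**Lemma 4.4.** *We have $E(\xi)\ll\mathcal L^{1-\delta_g+\varepsilon}$ for all $\xi$. Apart from at most four characters $\xi$, we have $E(\xi)\ll\mathcal L^{1/2}$.*

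*Proof.* Since $\chi^g$ is trivial, $(\Psi\Xi)^g$ agrees away from $\mathfrak q$ with a Hecke character $\Lambda$ modulo $\mathfrak r$ of type $(\xi^g,(\omega_0\omega)^g)$. As $g$ is odd, each odd power of $\Lambda$ has a totally odd archimedean component. None of these powers is a norm twist.

For $\mathfrak p\nmid\mathfrak r$, write $\Lambda(\mathfrak p)=e^{it}$ with $|t|\le\pi$. Then $\Psi\Xi(\mathfrak p)$ is either zero or a $g$th root of $e^{it}$. Hence
$$\operatorname{Re}\Psi\Xi(\mathfrak p)\le\cos(t/g)=(1-\delta_g)\Big(1+2\sum_{k\ge1}\frac{(-1)^{k+1}}{g^2k^2-1}\operatorname{Re}\Lambda^k(\mathfrak p)\Big).$$
This Fourier expansion is also used, over $\mathbb Q$, in [DW, §2]. Truncate it at a point depending on $\varepsilon$, with error at most $\varepsilon/2$. Then divide by $\mathrm N\mathfrak p$ and sum over $\mathrm N\mathfrak p\le y$.

By Lemma 4.3, the odd $k$ contribute $O(\log\log\mathcal L)$. The even $k$ have negative coefficients, so the same lemma bounds their contribution above by $O(\log\log\mathcal L)$. Since $\sum_{\mathrm N\mathfrak p\le y}1/\mathrm N\mathfrak p=\log\mathcal L+O(1)$, the first claim follows.

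For the second claim we use the repulsion argument of [GS]. Suppose that $\Xi_1,\dots,\Xi_5$ are as in the definition of $E$, have distinct $\xi$, and satisfy $\operatorname{Re}\sum_{\mathrm N\mathfrak p\le y}\Psi\Xi_j(\mathfrak p)/\mathrm N\mathfrak p\ge\frac12\log\mathcal L$. No quotient of two of them is a norm twist. Cauchy–Schwarz and Lemma 4.3 give
$$\Big(\frac52\log\mathcal L\Big)^2\le\Big(\sum_{\mathrm N\mathfrak p\le y}\frac1{\mathrm N\mathfrak p}\Big)\sum_{\mathrm N\mathfrak p\le y}\frac{|\sum_j\Xi_j(\mathfrak p)|^2}{\mathrm N\mathfrak p}\le(5+o(1))(\log\mathcal L)^2,$$
which is false. $\square$

*Proof of Proposition 4.1.* There are $O(\mathcal L^{1+\varepsilon})$ scales. By Lemma 4.2, the minor ones contribute $O(\mathcal L^{4/5+2\varepsilon})$.

Two distinct elements of $K$ whose denominators have norm $O(R)$ differ by an element of norm $\gg R^{-2}$. Since $T>P_0^4$, a single $\gamma$ therefore satisfies (4.1) for all the major scales.

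The $O(\log\mathcal L)$ major scales with $T|\theta-\gamma|>\mathcal L^{-2}$ are estimated trivially. The others form an interval $I'$, on which we may replace $\theta$ by $\gamma$ with total error $O(1)$. With $w_1(u):=w_*(u)\mathrm Nu$, what remains is
$$\sum_{0\ne\mu\in\mathfrak a}\frac{f(\mu\mathfrak a^{-1})}{\mathrm N(\mu\mathfrak a^{-1})}e(\mu\cdot\gamma)W(\mu),\qquad W(u):=\bar\omega_0(u)\sum_{i\in I'}w_1\big(u/(2^i\ell)\big).\tag{4.3}$$

We have
$$\widetilde W(\omega)=\widetilde w_1(\omega_0\omega)\sum_{i\in I'}\overline{\omega_0\omega}(2^i\ell).$$
The function $w_1$ is smooth, and odd in each variable. So the first factor decays faster than any power of $|\omega|$, and vanishes unless $\omega_0\omega$ is totally odd.

The second factor is a geometric sum of length $O(\mathcal L^{1+\varepsilon})$, whose frequency moves linearly along each line of $\Omega_\xi$. Its modulus has integral $O(\log\mathcal L)$ over any unit segment. Hence $\int_{\Omega_\xi}|\widetilde W|\,d\omega\ll\log\mathcal L$, and the range $|\omega|>\mathcal L$ contributes $O(\mathcal L^{-10})$ to this integral.

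Write $\mu\mathfrak a^{-1}=\mathfrak{en}$, where $\mathfrak e$ is composed of primes dividing $\mathfrak r$, and $\mathfrak n$ is coprime to $\mathfrak r$. We have $\sum_{\mathfrak e}1/\mathrm N\mathfrak e\ll\log\mathcal L$. The function $e(\mu\cdot\gamma)$ is periodic modulo $\mathfrak{ra}$. So for each $\mathfrak e$, Lemma 3.2 applies with $\mathfrak b=\mathfrak{ae}$ and with $a(\mathfrak n)=f(\mathfrak n)/\mathrm N\mathfrak n$ on ideals coprime to $\mathfrak r$.

Its coefficients satisfy $|c_\xi|\le1$ and $\sum|c_\xi|\ll\sqrt R=\mathcal L^{3/10}$. By Lemma 4.4, the sum (4.3) is
$$\ll(\log\mathcal L)^2\big(\mathcal L^{1-\delta_g+\varepsilon}+\mathcal L^{3/10+1/2}\big)\ll\mathcal L^{1-\delta_g+2\varepsilon}.\qquad\square$$

## 5. Relating the lower bound on $M(\chi;X)$ to values of $L$-functions

Let $\varphi$ be a primitive Dirichlet character whose conductor $d>1$ is squarefree and coprime to $\Delta$. Put
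$$\chi_\varphi(\alpha):=\varphi(N_{K/\mathbb Q}\,\alpha),\qquad\Psi_\varphi(\mathfrak n):=\varphi(\mathrm N\mathfrak n).$$
Norm maps between finite fields are surjective. So $\chi_\varphi$ is primitive modulo $(d)$, an ideal of norm $d^n$, and it has the same order as $\varphi$. In this section $\rho$ runs over the characters of the ideal class group.

**Proposition 5.1.** *Suppose that $\varphi$ is odd, and let $Q=d^n$. For all $X\ge Q$,*
$$M(\chi_\varphi;X)+\sqrt Q\gg\sqrt Q\,\Big(|L(1,\Psi_\varphi)|-\sum_{\rho\ne1}|L(1,\Psi_\varphi\rho)|\Big)\big(\log(X/Q)\big)^{n-1}.$$

**Proposition 5.2.** *Fix $g\ge2$, a prime $m\nmid2g\Delta$, and an odd character $\psi$ modulo $m$. Fix also a function $z$ on $(\mathbb Z/m\mathbb Z)^\times$ with $z^g=1$, and suppose that the mean value $\kappa$ of $\operatorname{Re}(z\psi)$ is positive. Then there are even primitive characters $\chi_0$ of order $g$, with arbitrarily large squarefree conductor $d_0$ coprime to $m\Delta$, such that $\varphi=\chi_0\psi$ satisfies*
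$$|L(1,\Psi_\varphi)|\gg_m(\log\log d_0)^\kappa,\qquad L(1,\Psi_\varphi\rho)\ll_m1\quad(\rho\ne1).$$

*Proof of Theorem 1.3 assuming Propositions 5.1 and 5.2.* If $g$ is even, take $m\equiv3\pmod4$, and let $\psi=z$ be the Legendre symbol modulo $m$. Then $\kappa=1$.

If $g$ is odd, let $\psi$ have order $m-1$, so that $\psi$ is odd. Choose $z(a)$ to maximise $\operatorname{Re}(z(a)\psi(a))$. Then $\kappa$ is a Riemann sum for
$$\frac g{2\pi}\int_{-\pi/g}^{\pi/g}\cos t\,dt=1-\delta_g.$$
We fix $m$ so large that $\kappa>\max(0,1-\delta_g-\varepsilon)$.

Take $\chi_0$ from Proposition 5.2, and put $\chi:=\chi_{\chi_0}$ and $Q:=d_0^n$. Split a sum of $\chi_\varphi=\chi\chi_\psi$ into the $m^n$ residue classes modulo $m$, and represent each class by an element $\alpha\equiv0\pmod{d_0}$. Since $\chi(\alpha+m\nu)=\chi(m)\chi(\nu)$, we obtain
$$M(\chi_\varphi;m^nX)\le m^nM(\chi;X).$$
The modulus of $\chi_\varphi$ has norm $m^nQ$. The two propositions therefore give
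$$M(\chi;X)+\sqrt Q\gg\sqrt Q\,\mathcal L^\kappa\lambda^{n-1}.$$
For $X\ge3Q$ and $Q$ large, the term $\sqrt Q$ on the left can be dropped. $\square$

### 5.1. Averaging over the unit torus

*Proof of Proposition 5.1.* Let $U^+$ be the group of totally positive units. The character $\chi_\varphi$ is trivial on $U^+$. Let $A(X)$ be the mean value, over $u$ in the compact group $\{u\in\mathbb R_{>0}^n:\mathrm Nu=1\}/U^+$, of
$$\sum_{\nu\in\mathcal O\cap\mathbb R_{>0}^n}\chi_\varphi(\nu)\exp\Big(-\sum_j\frac{\nu_j}{X^{1/n}u_j}\Big).$$
This sum is an average of sums over the boxes $\prod_j(0,t_jX^{1/n}u_j]$, where the $t_j$ are independent standard exponential variables. Each such box splits into at most $1+t_1\cdots t_n$ boxes of volume at most $X$. Hence $|A(X)|\le2M(\chi_\varphi;X)$.

Unfolding the sum over $U^+$ gives, for $\operatorname{Re}s>1$,
$$\int_0^\infty A(X)X^{-s-1}\,dX=c\,\Gamma(s)^nD(s),\qquad D(s):=\frac1{h^+}\sum_{\rho^+}L(s,\Psi_\varphi\rho^+).$$
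Here $c>0$ depends only on $K$, and $\rho^+$ runs over the $h^+$ characters of the narrow class group. Each $L$-function is entire, with finite conductor $(d)$. By the functional equation, $D(-\frac12+it)\ll Q(1+|t|)^n$.

We apply Mellin inversion and move the contour to $\operatorname{Re}s=-1/2$. For $X\ge Q$ this gives
$$A(X)=p(\log X)+O(\sqrt Q),$$
where $p$ is a polynomial of degree at most $n-1$ whose coefficient in degree $n-1$ is $cD(0)/(n-1)!$. Take the $(n-1)$st finite difference, at $n$ equally spaced points from $\log Q$ to $\log X$. As $M$ is non-decreasing in its second argument, we obtain
$$|D(0)|\big(\log(X/Q)\big)^{n-1}\ll M(\chi_\varphi;X)+\sqrt Q.$$

Since $\varphi$ is odd, $\Psi_\varphi$ is odd at every real place. By the functional equation, $L(0,\Psi_\varphi\rho^+)=0$ unless $\Psi_\varphi\rho^+$ is also odd at every real place. This happens exactly when $\rho^+$ is a character $\rho$ of the ordinary class group, and then
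$$|L(0,\Psi_\varphi\rho)|=\pi^{-n}\sqrt{\Delta Q}\,|L(1,\Psi_\varphi\rho)|.$$
The triangle inequality completes the proof. $\square$

### 5.2. Constructing the characters

We use the theorem of Lagarias, Montgomery and Odlyzko [LMO, Thm. 1.1]. For a non-trivial Galois extension $F/\mathbb Q$, it states that each conjugacy class is the Frobenius class of an unramified prime of size at most $2|\operatorname{disc}F|^{A}$, where $A$ is an absolute constant. The pigeonhole step below follows [LM, §4].

**Lemma 5.3.** *Let $x$ be large, and put $Y:=\exp(x^3)$. Prescribe a $g$th root of unity $z_p$ for each prime $p\le x$ with $p\nmid2g$. Then at least $Y^{1/2}$ even primitive characters $\chi_0$ of order $g$ satisfy $\chi_0(p)=z_p$ for all these $p$, and have a squarefree conductor in $(Y,Y^3]$ with no prime factor up to $x$.*

*Proof.* For each prime $q>x$ with $q\equiv1\pmod{2g}$, choose a character $\xi_q$ modulo $q$ of order $g$. It is even. Let $V$ be the group of all tuples $(z_p)$, and put $v_q:=(\xi_q(p))_p\in V$. We claim that the $v_q$ with $q\le e^{Cx}$ generate $V$, for a suitable constant $C=C(g)$.

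If they do not, then some character of $V$ of prime order $r\mid g$ is trivial on all of them. This gives an integer $a=\prod p^{e_p}>1$, with $0\le e_p<r$, that is an $r$th power modulo every such $q$.

The field $F:=\mathbb Q(e(1/2g),a^{1/r})$ is ramified at a prime not dividing $2g$, so it is larger than $\mathbb Q(e(1/2g))$. Let $F'$ be obtained from $F$ by adjoining the square root of $\prod_{p\le x}p$. Then $F'/\mathbb Q$ is Galois of bounded degree, and is ramified exactly at the primes up to $x$. Its discriminant is therefore $e^{O(x)}$.

Choose an automorphism of $F'$ that fixes $e(1/2g)$ but is non-trivial on $F$. By [LMO], its class is the Frobenius class of a prime $x<q\le e^{Cx}$. Then $q\equiv1\pmod{2g}$, and $a$ is not an $r$th power modulo $q$. This contradiction proves the claim.

A strictly increasing chain of subgroups of $V$ has length $O(\pi(x))$. So $O(\pi(x))$ of these $v_q$ already generate $V$. Hence some product $\chi_1$ of powers of the corresponding $\xi_q$ takes the prescribed values. Its conductor is at most $\exp(O(x\pi(x)))<Y/2$.

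Finally, $|V|=Y^{o(1)}$. So more than $Y^{1/2}+1$ of the primes $q\equiv1\pmod{2g}$ in $(Y/2,Y]$ share the same $v_q$. Fix one of them, say $q'$. As $q$ runs over the others, the characters $\chi_1\xi_q\bar\xi_{q'}$ have the required properties. $\square$

The next lemma uses the standard method of high moments with the large sieve.

**Lemma 5.4.** *Let $D$ be large, and put $x_1:=(\log D)^{480}$. For all but $O(D^{1/10})$ of the characters $\varphi$ considered in this section with conductor at most $D$, and for every $\rho$,*
$$L(1,\Psi_\varphi\rho)=\prod_{\mathrm N\mathfrak p\le x_1}\Big(1-\frac{\Psi_\varphi\rho(\mathfrak p)}{\mathrm N\mathfrak p}\Big)^{-1}+O(1).$$

*Proof.* Cover $(x_1,D^n]$ by $O((\log D)^4)$ consecutive intervals $J=(u,u+u(\log D)^{-3}]$. Put $a(p):=\sum_{\mathrm N\mathfrak p=p}\rho(\mathfrak p)$, so that $|a(p)|\le n$. For a given $J$, let $j:=\lceil2\log D/\log u\rceil$. The multiplicative large sieve [IK, Thm. 7.13] gives
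$$\sum_\varphi\Big|\sum_{p\in J}\frac{a(p)\varphi(p)}p\Big|^{2j}\ll\big(D^2+(2u)^j\big)\,j!\,(2n^2/u)^j\ll(4n^2j)^j.$$
So the inner sum exceeds $(\log D)^{-5}$ in modulus for at most $(\log D)^{12j}\le(\log D)^{12}D^{1/20}$ characters. We discard these characters, for all $J$ and all $\rho$.

An incomplete interval $J$ contributes $O((\log D)^{-3})$ trivially, and the primes of degree at least $2$ with norm above $x_1$ contribute $O(x_1^{-1/2})$. Thus the remaining characters satisfy
$$\sum_{u<\mathrm N\mathfrak p\le v}\frac{\Psi_\varphi\rho(\mathfrak p)}{\mathrm N\mathfrak p}\ll\frac1{\log D}\qquad(x_1\le u\le v\le D^n).\tag{5.1}$$

Landau [L] proved that a non-principal ray class character, modulo an ideal of norm $Q$, has sum $O(Q^{1/(n+1)}(\log Q)^nt^{(n-1)/(n+1)})$ over the ideals of norm at most $t$. The series for $L(1,\Psi_\varphi\rho)$ may therefore be truncated at $\mathrm N\mathfrak n\le D^n$, with error $o(1)$. By Rankin's trick, the $x_1$-smooth terms of the truncated series sum to the Euler product, up to $o(1)$.

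In the other terms, write $\mathfrak n=\mathfrak{pm}$ as in the proof of Proposition 3.1. The ideals with two prime factors of equal norm above $x_1$ contribute $O(\log D/x_1)$. By (5.1), the rest contribute
$$\ll\frac1{\log D}\sum_{\mathrm N\mathfrak m\le D^n}\frac1{\mathrm N\mathfrak m}\ll1.\qquad\square$$

*Proof of Proposition 5.2.* Let $x>m\Delta$ be large. Apply Lemma 5.3, with $z_p=z(p)$ for $p\ne m$ and $z_m=1$. Apply Lemma 5.4 with $D=mY^3$. Since $D^{1/10}=o(Y^{1/2})$, one of the characters $\varphi=\chi_0\psi$ satisfies the conclusion of Lemma 5.4.

We have $x_1=x^{O(1)}$ and $\log\log d_0\asymp\log x$. The Euler product in Lemma 5.4 therefore has modulus
$$\asymp_m\exp\Big(\operatorname{Re}\sum_{\mathrm N\mathfrak p\le x,\ \mathfrak p\nmid m}\frac{(z\psi)(\mathrm N\mathfrak p)\,\rho(\mathfrak p)}{\mathrm N\mathfrak p}\Big).$$

Expand $z\psi$ in Dirichlet characters $\xi$ modulo $m$. If $\xi\ne1$, then $\xi\circ\mathrm N$ is ramified above $m$. So the fixed Hecke character $(\xi\circ\mathrm N)\rho$ is principal only when $\xi=1$ and $\rho=1$.

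By the prime ideal theorem for Hecke characters, the exponent above is $\kappa\log\log x+O_m(1)$ when $\rho=1$, and $O_m(1)$ otherwise. Letting $x\to\infty$ proves the proposition. $\square$
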